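# A short proof of the almost continuous Dye theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Del Junco and Şahin showed that any two ergodic measure-preserving homeomorphisms of non-atomic Polish probability spaces are orbit equivalent by a measure-preserving homeomorphism between invariant $G_\delta$ sets of full measure. We give a short, self-contained proof, in which each system is identified separately with tail equivalence on $\{0,1\}^{\mathbb N}$. The same proof covers infinite invariant measures.

## Section 1. Introduction

Two measure-preserving transformations are orbit equivalent if, off null sets, some isomorphism of the measure spaces takes the orbits of one onto the orbits of the other. Dye [D] proved that all ergodic automorphisms of non-atomic standard probability spaces are equivalent in this sense. For homeomorphisms one can ask that the isomorphism be a homeomorphism too, once null sets are removed. Hamachi and Keane [HK] achieved this for the binary and ternary odometers, and further cases followed, for example in [R] and [HKR]. The general result is due to del Junco and Şahin [JS].

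**Theorem 1.** *Let $T$ and $S$ be ergodic measure-preserving homeomorphisms of $(X,\mu)$ and $(Y,\nu)$, where $X,Y$ are Polish and $\mu,\nu$ are non-atomic Borel probabilities. Then there is a measure-preserving homeomorphism $\varphi:X'\to Y'$, between invariant conull $G_\delta$ sets $X'\subset X$ and $Y'\subset Y$, which takes each $T$-orbit onto an $S$-orbit.*

We give a simpler proof of this theorem and of its infinite-measure counterpart from [JS], which is Theorem 3 below.

The proof in [JS] goes back and forth between the two spaces. It builds arrays of countably many columns in each, and copies them across by many-to-one maps between their levels. Danilenko and del Junco [DJ], working in type III, streamlined this method by mapping both spaces to a common symbolic space. That space is built during the induction, which still alternates between the two systems. By a different route, del Junco, Rudolph and Weiss [JRW] showed that a measurable orbit equivalence can be corrected to a homeomorphism between conull sets, but their argument does not make these sets $G_\delta$.

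Here there is one system and a fixed model, so nothing is copied and no inverse map is constructed. We also need no Rohlin lemma and no estimates beyond continuity of measure. Two observations make this possible. First, $X$ may be taken to lie in $(0,1)$ with Lebesgue measure, where dyadic intervals have both exact measures and small diameters. Second, it is enough for *most* levels of each tower to be small, because the points that lie in small levels infinitely often form a conull $G_\delta$.

The ingredients are not new. Comparison with a dyadic model, by cutting columns to equal width and restacking them, comes from the classical proofs of Dye's theorem (see [HIK], [KW], [KM]). Lemma 1 is a form of a theorem of Oxtoby [O]. Lemma 2 is essentially Lemma 1 of [JS], proved here by the standard Hopf exhaustion. The device of removing null spheres and passing to invariant $G_\delta$ sets is also taken from [JS]. All three of our lemmas are proved below. From topology we use the fact that a subspace of a Polish space is Polish exactly when it is a $G_\delta$ [K, Theorem 3.11].

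## Section 2. Proof of Theorem 1

Give $\Omega=\{0,1\}^{\mathbb N}$ the fair coin-tossing measure. The **tail class** of a sequence consists of all sequences that differ from it in finitely many places. We reduce Theorem 1 to a statement about a single system.

**Theorem 2.** *For $(X,\mu,T)$ as in Theorem 1, there is a measure-preserving homeomorphism $\Phi$, from an invariant conull $G_\delta$ subset of $X$ onto a conull $G_\delta$ subset of $\Omega$, which takes each $T$-orbit onto a tail class.*

To deduce Theorem 1, take such maps $\Phi$ for $T$ and $\Psi$ for $S$. The intersection $W$ of their ranges is a conull $G_\delta$ and a union of tail classes. So $X'=\Phi^{-1}W$ and $Y'=\Psi^{-1}W$ are invariant conull $G_\delta$ sets, and $\varphi=\Psi^{-1}\Phi:X'\to Y'$ is the required map.

We turn to Theorem 2. If $E\subset X$ is a conull $G_\delta$, then $\bigcap_{k\in\mathbb Z}T^kE$ is an invariant conull $G_\delta$, and the system on it satisfies the same hypotheses. To **restrict** to $E$ means to replace $X$ by this set, cutting down to it all sets and maps defined so far. We may restrict countably many times, since a countable intersection of invariant conull $G_\delta$ sets is another such set.

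**Lemma 1.** *After restriction, $(X,\mu)$ can be identified, by a measure-preserving homeomorphism, with a conull set of irrationals in $(0,1)$ carrying Lebesgue measure.*

**Proof.** Only countably many spheres about a given centre have positive measure. Hence $X$ has a base of open balls $U_1,U_2,\dots$ with null boundaries. Restrict to the complement of these boundaries, so that each $U_j$ becomes clopen. The function $f=\sum_j3^{-j}1_{U_j}$ is then continuous. If $|f(x)-f(x')|<3^{-j}/2$, then $U_j$ contains both or neither of $x,x'$. So $f$ is a homeomorphism onto its image, and we may assume $X\subset\mathbb R$.

The distribution function $F(s)=\mu(X\cap(-\infty,s])$ is continuous and non-decreasing, and it carries $\mu$ to Lebesgue measure on $[0,1]$. Let $Q$ be the countable set consisting of the rationals and the values that $F$ takes more than once on $\mathbb R$. Restrict to the complement of the null $F_\sigma$ set $F^{-1}Q$. Now $F(x-\epsilon)<F(x)<F(x+\epsilon)$ for all $x\in X$ and $\epsilon>0$, so $F|_X$ is a homeomorphism onto its image. The image is Polish, hence Borel, and it has measure one. ∎

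From now on $X$ is such a set, with the metric of $\mathbb R$. An **$n$-interval** is a set $X\cap(i2^{-n},(i+1)2^{-n})$ with $0\le i<2^n$. The $n$-intervals partition $X$ into clopen sets of measure $2^{-n}$. Put $B_n=X\cap(0,2^{-n})$.

**Definition.** A **piecewise power** is a bijection $g$ between clopen sets of the form $gx=T^{k(x)}x$, where the exponent $k$ is locally constant.

Piecewise powers are measure-preserving homeomorphisms. Their inverses and compositions are again piecewise powers.

**Lemma 2.** *If $A$ and $A'$ are clopen sets of equal measure then, after restriction, there is a piecewise power from $A$ onto $A'$.*

**Proof.** List the integers as $k_1,k_2,\dots$ and define clopen sets recursively by
$$A_j=\Big(A\setminus\bigcup_{i<j}A_i\Big)\cap T^{-k_j}\Big(A'\setminus\bigcup_{i<j}T^{k_i}A_i\Big).$$
The $A_j$ are disjoint subsets of $A$, and the $T^{k_j}A_j$ are disjoint subsets of $A'$. The remainders $R=A\setminus\bigcup_jA_j$ and $R'=A'\setminus\bigcup_jT^{k_j}A_j$ are therefore closed and of equal measure. No orbit meets both, since a point of $R\cap T^{-k_j}R'$ would belong to $A_j$. By ergodicity both are null. Restrict to the complement of $R\cup R'$ and use $T^{k_j}$ on $A_j$. ∎

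**Definition.** A **tower** of order $n$ is a family of piecewise powers $g_w$, $w\in\{0,1\}^n$, with domain $B_n$, whose images partition $X$. The image $g_wB_n$ is the **level** named $w$. The sets $\{g_wb:w\in\{0,1\}^n\}$, $b\in B_n$, are the **fibers**. An **extension** of this tower is a tower of order $m>n$ of the form
$$g_{wv}=g_wh_v,\qquad w\in\{0,1\}^n,\ v\in\{0,1\}^{m-n},$$
where the $h_v$ are piecewise powers with domain $B_m$ whose images partition $B_n$.

The fibers of a tower partition $X$, and each lies in one orbit. In an extension, the level $wv$ lies inside the level $w$, and each new fiber is a union of old ones. An extension of an extension is an extension.

The next lemma is the whole inductive step.

**Lemma 3.** *Given a tower and $\epsilon>0$, there are, after restriction, an extension and an open set $G$ with $\mu(G)>1-\epsilon$ such that, for every $x\in G$,*

(a) *the level of the extension containing $x$ has diameter less than $\epsilon$;*

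(b) *$x$ and $Tx$ lie in the same fiber of the extension.*

**Proof.** Let the tower be $(g_w)$, of order $n$, and let $p:X\to B_n$ equal $g_w^{-1}$ on the level $w$.

*Choosing a small set.* Write $p(x)=T^{a(x)}x$ and $p(Tx)=T^{a'(x)}x$, with $a$ and $a'$ locally constant. The clopen sets $B_l$ decrease to the empty set, so the open sets
$$E_l=\{x:\ T^kx\notin B_l\text{ for all $k$ between $a(x)$ and $a'(x)$, inclusive}\}$$
increase to $X$. Fix $l$ with $\mu(E_l)>1-\epsilon$, and put $E=E_l$ and $C=B_l$.

The open set $\bigcup_{s\ge0}T^sC$ is conull by ergodicity, and we restrict to it. For $y\in X$ let $t(y)$ be the least $s\ge0$ with $T^{-s}y\in C$, and let $c(y)=T^{-t(y)}y$. Thus $c(y)$ is the most recent visit to $C$, and $t$ is locally constant. By the definition of $E$,
$$c(p(x))=c(p(Tx))\qquad\text{for }x\in E.\tag{1}$$

*Cutting.* Let $m>\max(l,n)$. A **block** is a subset of $B_n$ of the form $T^sD$, where $D\subset C$ is an $m$-interval, $s\ge 0$, and $t=s$ throughout $T^sD$. Any point $y$ of a block determines both $s=t(y)$ and $D\ni c(y)$. So the blocks are disjoint clopen sets of measure $2^{-m}$.

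Fix $y\in B_n$, and let $D_m$ be the $m$-interval containing $c(y)$. By continuity of $T^{t(y)}$, any neighbourhood of $y$ contains $T^{t(y)}D_m$ for all large $m$. Since $B_n$ is open and $t$ is locally constant, $y$ lies in a block for all large $m$, and these blocks shrink to $y$.

Let $G_m$ be the set of $x\in E$ such that $p(x)$ and $p(Tx)$ both lie in blocks and $\operatorname{diam}g_wK<\epsilon$, where $w$ names the level of $x$ and $K$ is the block containing $p(x)$. This set is open. By the previous paragraph and the continuity of $g_w$, each $x\in E$ lies in $G_m$ for all large $m$. We may therefore fix $m$ with $\mu(G_m)>1-\epsilon$, and we put $G=G_m$.

The part $L$ of $B_n$ outside the blocks is clopen, and its measure is a multiple of $2^{-m}$. If $L$ is non-empty, cut it at finitely many points of $(0,1)$ into pieces of measure $2^{-m}$. Restrict to the complement of the cut points, so that the pieces are clopen. The blocks and pieces together partition $B_n$ into $2^{m-n}$ sets.

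*Stacking.* For each $m$-interval $D\subset C$, Lemma 2 gives a piecewise power $\theta_D:B_m\to D$. Map $B_m$ onto each block $T^sD$ by $T^s\theta_D$, and onto each piece of $L$ by another application of Lemma 2. Label these maps $h_v$, $v\in\{0,1\}^{m-n}$, in any order. They define an extension $(g_wh_v)$.

Let $x\in G$. Its new level is the set $g_wK$ above, which gives (a). By (1), the blocks containing $p(x)$ and $p(Tx)$ are translates of the same $D$. With $b=\theta_D^{-1}c(p(x))$ we have $p(x)=h_vb$ and $p(Tx)=h_{v'}b$ for some $v,v'$. Hence $x=g_wh_vb$ and $Tx=g_{w'}h_{v'}b$ for some $w'$, which gives (b). ∎

**Proof of Theorem 2.** Start with the tower of order $0$, the identity map of $B_0=X$. Apply Lemma 3 repeatedly, with $\epsilon=1/j$ at the $j$-th step. This gives successive extensions, of orders $n_1<n_2<\cdots$, and open sets $G^1,G^2,\dots$. Restrict to the conull $G_\delta$ set $\bigcap_i\bigcup_{j\ge i}G^j$. Then, for every $x\in X$, the nested levels containing $x$ have diameters tending to $0$, and $x$ shares a fiber with $Tx$ in some tower.

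Let $\Phi(x)\in\Omega$ be the sequence whose first $n_j$ digits name the level of $x$ in the $j$-th tower, for every $j$. The preimage of a cylinder of length $n_j$ is a level, which is clopen and has measure $2^{-n_j}$. So $\Phi$ is continuous and measure-preserving. If $\Phi(x')$ agrees with $\Phi(x)$ in the first $n_j$ places, then $x'$ lies in the $j$-th level of $x$. Since these levels shrink to $x$, the map $\Phi$ is injective and its inverse is continuous. Thus $\Phi(X)$ is Polish, hence a $G_\delta$ in $\Omega$, and it is conull.

It remains to identify the orbits. Let $(g_w)$ be the $j$-th tower and let $b\in B_{n_j}$. Any later tower has the form $(g_wh_v)$. In it, $g_wb$ lies in the level $wv$, where $v$ is determined by the condition that $b$ lie in the image of $h_v$. As $v$ does not depend on $w$, there is a sequence $\eta(b)$ such that
$$\Phi(g_wb)=w\,\eta(b)\qquad\text{for all }w.\tag{2}$$
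So $\Phi$ maps the $j$-th fiber of $x$ onto the set of all sequences that agree with $\Phi(x)$ after place $n_j$.

Sharing a fiber in some tower is an equivalence relation, because the fibers increase. It is contained in the orbit relation and contains every pair $(x,Tx)$, so it is the orbit relation. The orbit of $x$ is therefore the union of its fibers, and $\Phi$ maps it onto the tail class of $\Phi(x)$. ∎

**Remark.** The definition of almost continuous orbit equivalence in [DJ] also asks for continuous cocycles. Our $\varphi$ has this property. Orbits in $X'$ and $Y'$ are infinite, since tail classes are, so there is a unique integer $r(x)$ with $\varphi(Tx)=S^{r(x)}\varphi(x)$. Given $x\in X'$, we have $Tx=g_{w'}g_w^{-1}x$ in some tower. The exponent of $g_{w'}g_w^{-1}$ equals $1$ at $x$, hence near $x$. By (2), $\Phi T\Phi^{-1}$ is the substitution $w\eta\mapsto w'\eta$ near $\Phi(x)$. Appending the next digits of $\Phi(x)$ to both words, we may assume that their length is the order of one of the towers in $Y$. Then (2), applied in $Y$, shows that $\Psi^{-1}$ turns this substitution into a piecewise power of $S$. So $r$ is constant near $x$. The cocycle of $\varphi^{-1}$ is continuous by symmetry.

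## Section 3. The II$_\infty$ case

In [JS] the infinite case is reduced to Theorem 1 by inducing. We keep their idea of cutting $X$ into sets of measure one and matching these to one another. Here the matching simply serves as the initial tower.

**Theorem 3.** *The conclusion of Theorem 1 also holds when $\mu$ and $\nu$ are non-atomic infinite $\sigma$-finite Borel measures, provided that each of $X$ and $Y$ contains an open set of finite positive measure.*

**Proof.** Replace $\Omega$ by $\mathbb N\times\Omega$, with counting measure on $\mathbb N=\{1,2,\dots\}$. Call two points tail equivalent when their $\Omega$-coordinates are. It suffices to prove Theorem 2 with this model, since the deduction of Theorem 1 then applies unchanged. The argument of Section 2 needs the following adjustments.

*Lemma 1.* First restrict to the union of the translates of an open set of finite positive measure, which is conull by ergodicity. Every point now has a neighbourhood of finite measure, so the balls $U_j$ can be taken of finite measure. Replace $f(x)$ by $f(x)+\min\{j:x\in U_j\}$. This is still a homeomorphism onto its image, because $0\le f\le1/2$ and the added term is a locally constant integer. Each half-line $(-\infty,s]$ now has finite measure. So $F$ is finite and continuous, and it carries $\mu$ to Lebesgue measure on $[0,\infty)$. The rest of the proof identifies $X$ with a conull set of irrationals in $(0,\infty)$. Define $n$-intervals as before, for all $i\ge0$.

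*Lemma 2.* The proof is valid for sets of equal finite measure, and only such sets occur.

*Towers.* The names $w$ in a tower of order $n$ now range over $\mathbb N\times\{0,1\}^n$. Extensions are defined as before. For the tower of order $0$, use Lemma 2 to map $B_0=X\cap(0,1)$ onto $X\cap(i-1,i)$ for each $i\in\mathbb N$.

*Lemma 3.* Fix a probability measure equivalent to $\mu$, and use it in place of $\mu$ in the lower bounds $1-\epsilon$ for $E_l$, $G_m$ and $G$. The set $\bigcup_{s\ge0}T^sC$ is still conull, because an ergodic invertible transformation of a non-atomic measure space is conservative. The cutting and stacking take place in $B_n$, which has finite measure, and are unchanged. Having infinitely many levels does no harm, since the condition defining $G_m$ involves only the level of $x$.

The proof of Theorem 2 now applies as written. The names of the levels containing $x$ define $\Phi(x)\in\mathbb N\times\Omega$. By (2), the $j$-th fiber of $x$ is mapped onto the set of all points whose binary digits agree with those of $\Phi(x)$ after place $n_j$, and the union of these sets is the tail class of $\Phi(x)$. ∎
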